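# The diagonal Calkin algebras of reflexive hereditarily indecomposable spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Argyros, Deliyanni and Tolias constructed a reflexive hereditarily indecomposable (HI) space with a basis that admits strictly singular non-compact diagonal operators. We determine all separable algebras that such operators can form modulo the compact operators: they are exactly the separable commutative radical Banach algebras. Each occurs isometrically on a reflexive HI space. The zero algebra gives a reflexive space on which every diagonal operator is scalar plus compact, which answers a question of the same authors.

## 1. Introduction

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. For a space $X$ with a fixed Schauder basis, let $\mathrm{Cal}_d(X)$ be the image of the bounded diagonal operators in the Calkin algebra $\mathcal L(X)/\mathcal K(X)$, with the essential norm $\|\cdot\|_e$. Let $\mathrm S_d(X)$ be the image of the strictly singular diagonal operators. A commutative Banach algebra $R$ is *radical* if $\|r^n\|^{1/n}\to0$ for all $r\in R$. Its unitization is $R^\sharp=\mathbb K\oplus_1R$.

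### Previous results

The main theorem of [ADT1] gives a reflexive HI space with a basis whose diagonal operators contain $\ell_\infty$. Moreover, on each infinite-dimensional subspace some strictly singular diagonal operator is non-compact.

In the opposite direction, [ADT2] gives a non-reflexive HI space with $\mathrm{Cal}_d(X)=\mathbb R$. Both papers ask whether this can happen in a reflexive space. Wark [W] had found bases of reflexive spaces whose compact diagonal operators do not contain $c_0$. To my knowledge the question has remained open.

For operators that need not be diagonal, Argyros and Motakis [AM] found an HI space with a strictly singular operator that is not polynomially compact. Bourgain–Delbaen constructions, which are non-reflexive, realize $\mathbb K$ [AH] and $\mathbb K[t]/(t^k)$ [T] as full Calkin algebras. Liu and Shen recently realized all bounded inverse limits of finite-dimensional unital algebras under metric quotient maps [LS]. These algebras are dual spaces and have a separating family of finite-dimensional representations.

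### New results

Let $R$ be any separable commutative radical Banach algebra. We allow $R=0$.

**Theorem A.** *There is a reflexive HI space $X$ with a Schauder basis such that $\mathrm{Cal}_d(X)$ is isometrically isomorphic to the Banach algebra $R^\sharp$, with $\mathrm S_d(X)$ corresponding to $R$.*

**Theorem B.** *There is a reflexive HI space $X$ with a Schauder basis such that:*

1. *$R$ is isometrically isomorphic to a subalgebra of $\mathrm S_d(X)$.*
2. *For every infinite-dimensional closed subspace $Z$ there is a linear map $\theta\mapsto D_\theta$ from $\ell_\infty$ to the strictly singular diagonal operators with*
$$c\|\theta\|_\infty\le\|D_\theta|_Z\|\le\|D_\theta\|\le C\|\theta\|_\infty ,$$
*and $D_\theta|_Z$ is non-compact whenever $\theta\notin c_0$. The constants $c,C>0$ are absolute.*

Theorem B contains the main theorem of [ADT1] and adds a prescribed multiplicative structure. Its second part forces $\mathrm S_d(X)$ to be non-separable. Theorem A, with Lemma 1 below, settles the separable case completely.

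**Corollary.**

1. *A separable Banach algebra is isomorphic to $\mathrm S_d(X)$ for some HI space $X$ with a basis if and only if it is commutative and radical. The space can always be taken reflexive.*
2. *There is a reflexive HI space with a basis on which every diagonal operator is a scalar multiple of the identity plus a compact operator.*

For example, $\mathrm S_d(X)$ can have any finite dimension. It can be any separable Banach space with the zero product, or the Volterra algebra $L_1[0,1]$. The results concern diagonal operators only, and do not settle the scalar-plus-compact problem for all operators on a reflexive space.

### Method

We build an HI space with a finite-dimensional decomposition (FDD), on which polynomials act and in which prescribed test vectors are bounded. We then skew the basis by a triangular map. One family of test vectors shows that a diagonal operator determines an element of $R^\sharp$. A second family shows that the remainder factors through an $\ell_4$-sum, which makes it compact.

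We use interpolation along a thin set [DFJP, AF], mixed Tsirelson norms [AD], the coding and rapidly increasing sequences of [GM1], invariance under a semigroup as in [GM2, ADT2], and Pełczyński's repetition trick [P]. The operators $D_\theta$ are modelled on those of [ADT1]. All the estimates we need from these methods are proved below.

The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants unless stated otherwise. An interval of integers also denotes the corresponding projection, and $\operatorname{ran}x$ is the smallest interval containing the support of $x$. Recall that $X$ is HI exactly when the unit spheres of any two infinite-dimensional subspaces are at distance zero.

**Lemma 1.** *Let $X$ be HI with a basis. Then $\mathrm{Cal}_d(X)$ is closed. If $D$ is diagonal and $\mu$ is a cluster point of its sequence of eigenvalues, then $D-\mu I$ is strictly singular. The set $\mathrm S_d(X)$ is a closed ideal of codimension one, consisting precisely of the quasinilpotent elements of $\mathrm{Cal}_d(X)$.*

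*Proof.* Let $Q_n$ be the basis projections. Since $\|(I-Q_n)K\|\to0$ for compact $K$,
$$\limsup_n\|D-Q_nD\|\le\sup_n\|I-Q_n\|\,\|D\|_e .$$
So $\|D\|_e$ is equivalent to the distance from $D$ to the compact diagonal operators. This gives closedness.

The operator $D-\mu I$ has arbitrarily small norm on spans of suitable subsequences of the basis. By the HI property it is not bounded below on any infinite-dimensional subspace. Strictly singular operators form a closed ideal, and they are quasinilpotent in the Calkin algebra by Kato's perturbation theorem (complexify if $\mathbb K=\mathbb R$). The last assertion follows. ∎

## 2. Finite-dimensional models of $R^\sharp$

Choose $r_1,r_2,\dots\in R$ with dense span and $\|r_l\|\le l^{-l}$. Let $\mathcal P=\mathbb K[t_1,t_2,\dots]$. Give $t^\alpha$ the degree $|\alpha|=\sum_l l\alpha_l$, so that there are finitely many monomials of each degree. For $p=\sum p_\alpha t^\alpha$ put
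$$\|p\|_R=\|p(r_1,r_2,\dots)\|_{R^\sharp},\qquad |p|_\delta=\sum|p_\alpha|\delta^{|\alpha|}.$$
Given $\varepsilon>0$, we have $\|r_l^n\|\le\varepsilon^{ln}$ for $l\ge1/\varepsilon$. For the finitely many other $l$, we have $\|r_l^n\|\le C_\varepsilon\varepsilon^{ln}$. Hence
$$\sup_\alpha\varepsilon^{-|\alpha|}\|t^\alpha\|_R<\infty.\tag{1}$$

Choose integers $1=d_0<d_1<\cdots$ such that $\|t^\alpha\|_R\le2^{-(s+1)|\alpha|}$ whenever $s\ge1$ and $|\alpha|\ge d_s$. Let $\tau^s$ delete the monomials of degree at least $d_s$. For $s\ge 1$,
$$\tau^sq=0\quad\Longrightarrow\quad\|q\|_R\le|q|_{2^{-s-1}}\le2^{-s}|q|_{2^{-s}}.\tag{2}$$

*Stage* $s\ge1$ is the following finite list of algebra norms on $\mathcal P$:
$$\max\{\|p\|_R,\ |p|_{2^{-s}},\ |\tau^{s-1}p|_\delta\},\qquad\delta=2^{1-s-i/d_{s-1}},\quad i=0,\dots,d_{s-1}.$$
Concatenate the stages into one sequence $(\|\cdot\|_j)_{j\ge1}$. Let $s(j)$ be the stage of $j$ and put $\tau_j=\tau^{s(j)}$. Let $A_j=\mathcal P/\ker\tau_j$, with the quotient norm induced by $\|\cdot\|_j$. We use the same letter for a polynomial and its class.

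For $j<j'$ put $\eta(j,j')=2^{-s(j)}$ if $s(j')>s(j)$, and $\eta(j,j')=0$ otherwise. A *chain* is a finite sequence $j_1<j_1'<j_2<j_2'<\cdots<j_r<j_r'$. Every chain satisfies
$$\sum_i\eta(j_i,j_i')\le2^{1-s(j_1)}\le1.\tag{3}$$

**Lemma 2.**

- (a) *$\|p\|_j$ decreases to $\|p\|_R$, and $\|p\|_{A_j}\to\|p\|_R$. Also $\|p\|_{A_j}=|p(0)|+\|p-p(0)\|_{A_j}$.*
- (b) *$\|\tau_jp\|_j\le2\|p\|_{A_j}$ and $\|p\|_{A_j}\le2\|p\|_{A_{j+1}}$.*
- (c) *$\|p-\tau_jp\|_{A_{j'}}\le\eta(j,j')\|p\|_j$ for $j<j'$.*
- (d) *For every $k$, $\ \sup\{k^{|\alpha|}\|t^\alpha\|_j:\ \tau_jt^\alpha\ne0\}<\infty$.*

*Proof.* Write $s=s(j)$.

(a) The first and last assertions follow directly from the definitions. If $\tau_jp=p$ and $\tau_jq=0$, then (2) gives $\|p\|_R\le(1+2^{-s})\|p+q\|_j$. This proves the second assertion.

(b) By (2), $\|\tau^sp\|_R\le\|p\|_R+|p|_{2^{-s-1}}$. Hence $\|\tau_jp\|_j\le2\|p\|_j$, and we take the infimum over the class of $p$. If $j$ ends its stage, the same estimate gives $\|\tau_jp\|_j\le2\|p\|_{j+1}$. Within a stage, $\|p\|_j\le2\|p\|_{j+1}$. In both cases the second inequality follows by passing to quotients.

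(c) The left side vanishes if $s(j')=s$. Otherwise it is at most the first norm of stage $s+1$ evaluated at $p-\tau_jp$, and (2) applies.

(d) We have $\|t^\alpha\|_j\le\max\{\|t^\alpha\|_R,2^{(1-s)|\alpha|}\}$. Use (1) when $2^{1-s}\le1/k$. Only finitely many pairs $(j,\alpha)$ remain. ∎

The next lemma makes multiplication on $A_j$ almost diagonal.

**Lemma 3.** *There are a basis $Z_j$ of $A_j$ and a norm $|\cdot|'\ge\|\cdot\|_{A_j}$ with the following properties. The basis is 1-unconditional for $|\cdot|'$, and $|px|'\le\|p\|_{A_j}|x|'$. For each $p\in A_j$ there is a $Z_j$-diagonal operator $p^\circ$ within $2^{-j}\|p\|_{A_j}$ of multiplication by $p$, in both operator norms.*

*Proof.* Identify $A_j$ with the polynomials of degree less than $d=d_{s(j)}$. Choose $n=\dim A_j$ points for which the evaluation map $V:A_j\to\mathbb K^n$ is bijective. Put $x\circ y=V^{-1}(Vx\cdot Vy)$. For $\delta>0$ let $U$ be the automorphism $t^\alpha\mapsto\delta^{|\alpha|}t^\alpha$ of $A_j$. Let $Z_j$ be the preimage of the unit vector basis under $VU$, and set
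$$p^\circ x=U^{-1}(Up\circ Ux),\qquad|x|'=\kappa\|VUx\|_\infty,$$
with $\kappa$ so large that $|\cdot|'\ge\|\cdot\|_{A_j}$. Then $p^\circ$ is diagonal and $1^\circ=I$.

Let $\delta\to0$ with $j$ fixed; the constants may depend on $j$. For $\alpha\ne0$, both $(t^\alpha)^\circ$ and multiplication by $t^\alpha$ have $|\cdot|'$-operator norm $O(\delta)$. Also, $(t^\alpha)^\circ t^\beta$ equals $t^{\alpha+\beta}$ if $|\alpha|+|\beta|<d$. Otherwise it has $A_j$-norm $O(\delta)$, since $\|U^{-1}\|=O(\delta^{1-d})$. By the last identity in Lemma 2(a), every small enough $\delta$ works. ∎

## 3. Blocks and multipliers

### Codes

Let $\mathbb D_j=\{1,\frac12,\dots,2^{-j}\}$. A *pattern* is a finite sequence of triples $(j_i,j_i',a_i)$ such that the pairs $(j_i,j_i')$ form a chain, $a_i\in\mathbb D_{j_i}$, and $\sum a_i^4\le1$.

- Its $i$-th *left node* $c_i$ consists of the first $i-1$ triples followed by $(j_i,a_i)$. It has level $j_i$.
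- Its $i$-th *right node* $c_i'$ consists of the first $i$ triples. It has level $j_i'$.

Both nodes have *size* $a_i$. There are finitely many nodes at each level. Two patterns share an initial segment of pairs $(c_i,c_i')$, possibly the next left node, and no other nodes.

We define finite-dimensional spaces $H_j$ recursively, starting from $H_0=\{0\}$. Choose a finite set $\Omega_{j-1}\subset B_{H_{j-1}}$ whose convex hull contains $\frac12B_{H_{j-1}}$. A *probe* of level $j$ and size $a$ is a pair $(y,a)\in\Omega_{j-1}\times\mathbb D_j$. Let $\mathcal C_j$ be the set of all nodes and probes of level $j$, and write $a(c)$ for the size of $c$. We also use one extra symbol $*$, of size 1.

### The space $H_j$

Choose an integer $T_1$ with $|\cdot|'\le T_1\|\cdot\|_{A_j}$. Let $T=T_1T_2$, where $T_2$ is fixed in Lemma 4. Define $H_j$ as the $\ell_1$-sum, over $c\in\mathcal C_j\cup\{*\}$, of copies of $A_j^T$. We call these copies *components*.

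The component $*$ has norm $\max_v|x_v|'$. The other components have norm
$$\max\Big\{\max_v|x_v|',\ \max_{v\le v'}\|x_v+\dots+x_{v'}\|_{A_j}\Big\}.$$
A polynomial $p$ acts coordinatewise on $H_j$, with norm at most $\|p\|_{A_j}$. For $c\in\mathcal C_j$, let $\Phi_c:H_j\to A_j$ sum the entries of the component $c$. Then $\sum_c\|\Phi_cx\|\le\|x\|$.

Write $x\delta_{c,v}$ for the vector with single entry $x$ at position $(c,v)$. Split $\{1,\dots,T\}$ into $T_2$ consecutive *runs* of length $T_1$. For a run $\Gamma$ and $c\in\mathcal C_j$ put
$$u_{c,\Gamma}=T_1^{-1}\sum_{v\in\Gamma}1\,\delta_{c,v}.$$
Then $\|pu_{c,\Gamma}\|=\|p\|_{A_j}$ and $\Phi_c(pu_{c,\Gamma})=p$.

We give $H_j$ the basis
$$z\delta_{c,v}\quad(c\in\mathcal C_j),\qquad z\delta_{*,v}+\frac1{|\mathcal C_j|}\sum_{c\in\mathcal C_j}z\delta_{c,v},\qquad z\in Z_j,\ 1\le v\le T,$$
ordered by increasing $v$. Restriction to an interval of values of $v$ is contractive. For fixed $v$, all coordinate projections of this basis have norm at most 3. So the basis constant is at most 4. The operator $p^\circ$, acting coordinatewise, is diagonal for this basis and lies within $2^{-j}\|p\|_{A_j}$ of $p$.

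**Lemma 4.** *If $T_2$ is large enough, then for every diagonal contraction $\Lambda$ on $H_j$ there are a run $\Gamma$ and $q\in A_j$ with $\|q\|_{A_j}\le2$ and*
$$\|\Lambda u_{c,\Gamma}-qu_{c,\Gamma}\|\le2^{-j}\qquad\text{for all }c\in\mathcal C_j.$$

*Proof.* Constants in this proof may depend on everything except $T_2$ and $\Lambda$. Let $\lambda(z,c,v)$ be the eigenvalues, and let $\theta_v$ be unimodular scalars.

The vector $\sum_v\theta_vz\delta_{*,v}$ has norm $|z|'$. Its image under $\Phi_c\Lambda$ is
$$|\mathcal C_j|^{-1}\sum_v\theta_v\big(\lambda(z,*,v)-\lambda(z,c,v)\big)z.$$
The vector $\sum\theta_vz(\delta_{c,v}-\delta_{c,v+1})$, summed over the $v<T$ of one parity, has norm at most $2|z|'$. Apply $\Phi_c\Lambda$ to it as well. Suitable choices of $\theta_v$ give
$$\sum_{z}\sum_{c\in\mathcal C_j}\Big(\sum_v|\lambda(z,*,v)-\lambda(z,c,v)|+\sum_{v<T}|\lambda(z,c,v)-\lambda(z,c,v+1)|\Big)=O(1).$$
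On some run $\Gamma$ this sum is $O(1/T_2)$. So there are scalars $\lambda(z)$ with $\lambda(z,c,v)=\lambda(z)+O(1/T_2)$ for all $c\in\mathcal C_j$ and $v\in\Gamma$. Let $q$ be the image of $1$ under the operator $z\mapsto\lambda(z)z$. The required estimate holds for large $T_2$, and it implies $\|q\|_{A_j}\le2$. ∎

Let $\mathcal H$ be the algebraic direct sum of the $H_j$, $j\ge1$, and put $\|x\|_S=(\sum_j\|x_j\|^4)^{1/4}$.

### Multipliers

From now on we treat two cases together: case A for Theorem A, and case B for Theorem B. Put $\psi(n)=n/(1+\log n)$. For a finite scalar sequence $\beta$ let
$$\nu(\beta)=\|\beta\|_4\ \text{ in case A},\qquad\nu(\beta)=\max_{F\neq\emptyset}\frac{\sum_{i\in F}|\beta_i|}{\psi(|F|)}\ \text{ in case B}.$$
In both cases $\|\beta\|_\infty\le\nu(\beta)\le\|\beta\|_1$ and $\sum_{i\le r}|\beta_i|\lesssim\psi(r)\nu(\beta)$.

A *multiplier* is a family of polynomials $b=(p_j)_{j\in F}$, whose domain $F$ is a finite or infinite interval. It acts on $H_j$ by $p_j$ for $j\in F$, and by zero otherwise. Define
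$$\sup(b)=\sup_{j\in F}\|p_j\|_j,\qquad\operatorname{var}(b)=\sup_{\text{chains in }F}\nu\big((\|p_{j_i}-p_{j_i'}\|_{A_{j_i'}})_i\big).$$
Products are taken on the intersection of the domains. Since the norms $\|\cdot\|_j$ decrease,
$$\operatorname{var}(bb')\le\sup(b)\operatorname{var}(b')+\operatorname{var}(b)\sup(b').$$
Consequently the sets of operators
$$\mathfrak B=\{b:\sup(b)+\operatorname{var}(b)\le1\},\qquad\mathfrak B_k=\{k^{|\alpha|}t^\alpha b:\ \alpha\text{ arbitrary},\ \sup(b)+\operatorname{var}(b)/k\le1\}$$
are commutative semigroups. They contain the identity and all interval projections.

The monomial $t^\alpha$ acts as a constant multiplier with domain $\{j:\tau_jt^\alpha\ne0\}$. So Lemma 2(d) gives constants $C_k\ge1$ with
$$\mathfrak B\subset\mathfrak B_k\subset C_k\mathfrak B.$$

The multiplier $\tilde b=(\tau_jp_j)_{j\in F}$ defines the same operator as $b$. By Lemma 2 and (3),
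$$\sup(\tilde b)\le2\sup_{j\in F}\|p_j\|_{A_j},\qquad\operatorname{var}(\tilde b)\le\operatorname{var}(b)+2^{1-s(\min F)}\sup(b).\tag{4}$$

**Lemma 5.** *Let $b=(p_j)$ satisfy $\sup(b)+\operatorname{var}(b)\le1$. Let its domain contain $j_0$ and a finite interval $F>j_0$. Put $o=\max_{j\in F}\|p_j-p_{j_0}\|_{A_j}$, and let $k\ge2^{s(j_0)}$. For any seminorm for which $\mathfrak B_k$ acts contractively, the operator $(b-p_{j_0}(0))F$ has norm at most*
$$2o+(3+2^{s(j_0)})/k.$$

*Proof.* By (4), the multiplier $(p_j-p_{j_0})_{j\in F}$ has norm at most $2o+3/k$. Each $t^\alpha$ has norm at most $k^{-|\alpha|}$, and $|p_{j_0}|_{2^{-s(j_0)}}\le1$. Hence $p_{j_0}-p_{j_0}(0)$ has norm at most $2^{s(j_0)}/k$. ∎

## 4. Test vectors and the ground norm

In case A, let $W_0\subset\mathcal H$ consist of the following vectors.

- **Type 1:** the elements of the unit balls $B_{H_j}$.
- **Type 2:** finite sums $\sum_jw_j$, where $w_j$ lies in the component of a single probe $c_j$ of level $j$, with $\|w_j\|\le a(c_j)$ and $\sum a(c_j)^4\le1$.
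- **Type 3:** the vectors $b\sum_ia_i(u_{c_i,\Gamma_i}-u_{c_i',\Gamma_i'})$. Here $b\in\mathfrak B$, the nodes and sizes are those of one pattern, and the runs are arbitrary.

For a pattern $\mathfrak p$ define
$$\rho_{\mathfrak p}(x)=\frac12\sum_ia_i^2\,\|\tau_{j_i}\Phi_{c_i}x+\Phi_{c_i'}x\|_{A_{j_i'}},\qquad\rho(x)=\sup_{\mathfrak p,\ b\in\mathfrak B}\rho_{\mathfrak p}(bx).$$

In case B, let $W_0$ consist only of the vectors of type 1, and put $\rho=0$.

In both cases let $W=\operatorname{conv}W_0$, and define
$$\hat\rho(x)=\sup_{F_1<F_2<\cdots}\Big(\sum_r\rho(F_rx)^4\Big)^{1/4},\qquad\|x\|_Y=\max\{\|x\|_S,\hat\rho(x)\},$$
where the $F_r$ are intervals. The set $W$ is absolutely convex, is $\mathfrak B$-invariant, and spans $\mathcal H$. The semigroup $\mathfrak B$ is contractive for $\|\cdot\|_Y$. By Lemma 2(b), $\|\cdot\|_Y$ agrees with the given norm on each $H_j$. For successive intervals,
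$$\sum_r\|F_rx\|_Y^4\le2\|x\|_Y^4.\tag{5}$$

**Lemma 6.**

- (a) *If $w\in W$ and $F_1<\dots<F_n$, then $\sum_r\hat\rho(F_rw)\lesssim n^{1/4}$.*
- (b) *If $w_1<\dots<w_n$ belong to $W$, then $\|\sum_r w_r\|_Y\lesssim n^{1/2}$. In particular, $W$ is $Y$-bounded.*

*Proof.* Clearly $\|w\|_S\lesssim1$ on $W$, so only $\hat\rho$ in case A needs attention. For an interval $F$ put
$$M_{\mathfrak p}(F)=\sum\{a_i^4:\ j_i\in F\text{ or }j_i'\in F\}\le1.$$
Over disjoint intervals these numbers sum to at most 2.

Let $w$ be of type 3, formed from a pattern $\mathfrak q$ and a multiplier $(p_j)$, and supported in $F$. The $i$-th term of $\rho_{\mathfrak p}(w)$ vanishes unless $\mathfrak p$ and $\mathfrak q$ share an $i$-th node with level in $F$. Write each remaining term as $\frac12a_i^3\beta_i$.

There are at most three exceptional indices: one where only the left node is shared, and two where the domain of the multiplier separates a pair. For these, $\beta_i\le2$. For the others,
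$$\beta_i\le\|p_{j_i}-p_{j_i'}\|_{A_{j_i'}}+\eta(j_i,j_i')$$
if both levels are in the domain, and $\beta_i=0$ if neither is. Thus $\|\beta\|_4\lesssim1$, and Hölder's inequality gives
$$\rho_{\mathfrak p}(w)\lesssim\min\{M_{\mathfrak p}(F),M_{\mathfrak q}(F)\}^{3/4}.\tag{6}$$
For type 2, $\rho(w)=0$. For type 1 with support in $F$, $\rho_{\mathfrak p}(w)\le M_{\mathfrak p}(F)^{1/2}$.

(a) For $w\in W_0$, the bound by $M_{\mathfrak q}$ in (6) gives $\sum_r\rho(F_rw)^{4/3}\lesssim1$ for every family of disjoint intervals. This is trivial for types 1 and 2. Since the $\ell_4$-norm is at most the $\ell_{4/3}$-norm, it follows that $\sum_r\hat\rho(F_rw)^{4/3}\lesssim1$. Now use Hölder's inequality and convexity.

(b) By convexity and invariance under interval projections, we may assume $w_r\in W_0$. Put $x=\sum w_r$. For all $\mathfrak p$ and $b\in\mathfrak B$ we have $\rho_{\mathfrak p}(bw_r)\lesssim M_{\mathfrak p}(\operatorname{ran}w_r)^{1/2}$. So $\rho(Fx)\lesssim m^{1/2}$ whenever $F$ meets $m$ of the ranges.

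Consider the intervals in the definition of $\hat\rho(x)^4$. Those meeting just one range contribute at most $\sum_r\hat\rho(w_r)^4\lesssim n$. For the others, the numbers $m$ sum to at most $2n$, so they contribute $O(n^2)$. ∎

For $h\ge1$ define the interpolation norm
$$\|x\|_{[h]}=\inf\{2^{-h}\lambda+2^{12h}\|y\|_Y:\ x=\lambda w+y,\ \lambda\ge0,\ w\in W,\ y\in\mathcal H\}.$$
It is equivalent to $\|\cdot\|_Y$, and $\mathfrak B$ is contractive for it. On $W$ it is at most $2^{-h}$.

## 5. An invariant Gowers–Maurey sum

Consider finitely supported sequences $\xi=(\xi(h))_{h\ge1}$ in $\mathcal H$. We call $h$ the *horizontal* coordinate and the level $j$ the *vertical* coordinate. Multipliers act on all the $\xi(h)$ simultaneously. The letter $E$ denotes a horizontal interval. In this section "successive" and "block" refer to the horizontal coordinate, unless stated otherwise.

Put $n_0=2$. Recursively, choose a power of two $m_k\ge\max\{C_k,n_{k-1}\}$ and set
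$$P_k=n_{k-1}^{1+3\log_2m_k},\qquad n_k=P_k^4.$$
Then
$$P_k\ge m_k^3,\qquad n_k\ge m_k^{12},\qquad\log n_k\lesssim m_k,\qquad\frac{\log m_k}{\log n_k}\to0.\tag{7}$$

Let $\mathcal Q$ be the countable set of nonzero finitely supported functionals with rational coordinates (in $\mathbb Q+i\mathbb Q$ for complex scalars). Fix an injection $\sigma$ from the tuples $(k,f_1,\dots,f_i)$, with $i\ge0$ and $f_r\in\mathcal Q$, into the even integers. Choose it so that its value is at least $n_k$, and at least $n_k2^{s(j)}$ for each level $j$ in the support of some $f_r$.

Let $\mathcal N$ be the set of norms satisfying
$$\max_h\|\xi(h)\|_{[h]}\le\|\xi\|\le\sum_h\|\xi(h)\|_{[h]}$$
for which $\mathfrak B$ and the horizontal interval projections are contractive. It is a complete lattice. Given a norm in $\mathcal N$, define seminorms $[\,\cdot\,]_k$ as follows.

For **even** $k$, put
$$|\xi|_{(k)}=C_k^{-1}\sup_{b\in\mathfrak B_k}\|b\xi\|,\qquad[\xi]_k=\frac1{m_k}\sup_{E_1<\dots<E_{n_k}}\sum_i|E_i\xi|_{(k)}.$$
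Then $m_k^{-1}\|\xi\|\le|\xi|_{(k)}\le\|\xi\|$, and $\mathfrak B_k$ is contractive for $[\,\cdot\,]_k$.

For **odd** $k$, call a successive sequence $f_1,\dots,f_{n_k}\in\mathcal Q$ *special* if $|f_i(\cdot)|\le[\,\cdot\,]_{\sigma(k,f_1,\dots,f_{i-1})}$ for every $i$. Put
$$[\xi]_k=\frac1{m_k}\sup\Big\{\Big|\sum_if_i(bE\xi)\Big|:\ (f_i)\text{ special},\ b\in\mathfrak B,\ E\text{ an interval}\Big\}.$$

Replacing the given norm by the right side of (8) below defines an order-preserving map of $\mathcal N$ into itself. By the Knaster–Tarski theorem it has a fixed point. Fix one, so that
$$\|\xi\|=\max\Big\{\max_h\|\xi(h)\|_{[h]},\ \sup_{k\ge1}[\xi]_k\Big\},\tag{8}$$
and let $\mathfrak X$ be the completion.

Write $V_n(\xi)=\sup_{E_1<\dots<E_n}\sum_i\|E_i\xi\|$, and define $V_n^{(k)}$ in the same way using $|\cdot|_{(k)}$. Put $\Pi_k(\xi)=\sup_{E_1<\dots<E_{P_k}}\sum_r[E_r\xi]_k$. Directly from the definitions,
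$$[\xi]_k\le V_{n_k}(\xi)/m_k\quad\text{for all }k,\tag{9}$$
$$\|\xi\|\ge V_{n_k}(\xi)/m_k^2,\qquad\Pi_k(\xi)\le V^{(k)}_{P_kn_k}(\xi)/m_k\quad\text{for even }k.\tag{10}$$

We repeatedly use a counting fact. Given $n$ successive vectors and $P$ disjoint intervals, there are at most $n+P$ pairs in which the interval meets the range of the vector.

**Lemma 7.** *Let $\xi_1<\dots<\xi_{n_k}$ satisfy $\|\xi_i\|\le K$, and $\sum_i[\xi_i]_l\le K$ for all $l>k$. Then $\xi=\sum\xi_i$ satisfies*
$$\|\xi\|\le V_{n_{k-1}}(\xi)\le\Pi_k(\xi)+3Kn_k/m_k^3.$$

*Proof.* Start with $n_{k-1}$ successive intervals and treat each interval $E$ as follows.

- If $\|E\xi\|=[E\xi]_l$ for some $l<k$, then (9) bounds $\|E\xi\|$ by $\frac12\sum\|E'\xi\|$, over at most $n_{k-1}$ disjoint subintervals. Replace $E$ by these.
- Otherwise (8) gives $\|E\xi\|\le[E\xi]_k+K$, and we stop at $E$.

After $3\log_2m_k$ rounds there are at most $P_k$ disjoint intervals. The stopped ones contribute at most $\Pi_k(\xi)+KP_k$. The others carry the factor $m_k^{-3}$, so they contribute at most $K(n_k+P_k)/m_k^3$. Finally, $P_k\le n_k/m_k^3$. ∎

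**Lemma 8.** *Let $(\zeta_i)$ be a block sequence with $V_i(\zeta_i)\le K$. For every $k$ there are $n_k$ indices $i\ge P_kn_k$ such that, summing over these indices, $\sum_i[\zeta_i]_l\le2K$ for all $l>k$.*

*Proof.* Put $l_1=k+1$. Given $l_r$, choose $i_r\ge\max\{n_{l_r},P_kn_k\}$ larger than the previous indices. By (9), $[\zeta_{i_r}]_l\le K/m_l\le K/n_k$ for $k<l\le l_r$. Since $\zeta_{i_r}$ has finite support, we can choose $l_{r+1}>l_r$ with $[\zeta_{i_r}]_l\le K/n_k$ for all $l>l_{r+1}$. For each $l>k$, at most one $r$ escapes both estimates. ∎

**Lemma 9.**

- (a) *Every bounded block sequence has convex combinations of arbitrarily small norm.*
- (b) *For even $k$, the span of any block sequence contains a vector $\xi$ with*
$$[\xi]_k=1,\qquad\|\xi\|\le16,\qquad[\xi]_l\le16/m_{\min(k,l)}\quad(l\ne k).$$

We call a vector as in (b) *$k$-exact*.

*Proof.* (a) Suppose the terms have norm at most 1. Form successive averages $\zeta_i$ of $i$ terms each. Then $V_i(\zeta_i)\le2$. For even $k$, Lemmas 7 and 8 and (10) give an average of $n_k$ of the $\zeta_i$ with norm $O(1/m_k)$.

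(b) Fix $L\ge2$. We claim that the span of each tail contains $L$ successive vectors with $|\cdot|_{(k)}\le1$ whose sum has $|\cdot|_{(k)}\ge L/2$.

If not, iteration bounds every sum of $L^d$ such vectors by $(L/2)^d$. Hence every sum of $n$ such vectors is bounded by $Ln^\gamma$, for some fixed $\gamma<1$. But for even $l$, (10) bounds a sum of $n_l$ successive $|\cdot|_{(k)}$-normalized vectors below by $n_l/(m_km_l^2)$. This contradicts (7).

Normalizing the sums from the claim, we get a block sequence with
$$|\zeta_i|_{(k)}=1,\qquad V_i^{(k)}(\zeta_i)\le4,\qquad V_i(\zeta_i)\le4m_k.$$
Select $n_k$ terms by Lemma 8, and let $\xi$ be their sum multiplied by $m_k/n_k$. Then $[\xi]_k\ge1$. Lemma 7 and (10) give
$$V_{n_{k-1}}(\xi)\le4+24/m_k\le16.$$
This bounds $\|\xi\|$ and, by (9), bounds $[\xi]_l$ for $l<k$. For $l>k$ we have $[\xi]_l\le8m_k^2/n_k\le16/m_k$. Divide $\xi$ by $[\xi]_k$. ∎

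A *double block sequence* is one that is successive both horizontally and vertically.

**Proposition 10.** *Let $\mathcal Z_0,\mathcal Z_1$ be spans of infinite double block sequences. Let $k$ be odd and $n=n_k$. There is a double block sequence $\xi_1,\dots,\xi_n$ with $\xi_i\in\mathcal Z_{i\bmod2}$ such that*
$$\Big\|\sum\xi_i\Big\|\ge\frac{n-1}{m_k},\qquad\Big\|\sum(-1)^i\xi_i\Big\|\lesssim\frac{\psi(n)}{m_k}.$$

*Proof.* Recursively, put $k_i=\sigma(k,f_1,\dots,f_{i-1})$ and choose a $k_i$-exact vector $\xi_i\in\mathcal Z_{i\bmod 2}$ after the previous ones in both coordinates. Then choose $f_i\in\mathcal Q$, with the same horizontal and vertical ranges as $\xi_i$, such that
$$|f_i(\cdot)|\le[\,\cdot\,]_{k_i},\qquad|f_i(\xi_i)-1|\le1/n.$$
To do so, take a norming functional, restrict it to the two ranges, and perturb it in the resulting finite-dimensional space. The sequence $(f_i)$ is special, which gives the lower estimate.

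Put $\xi=\sum(-1)^i\xi_i$. We claim that if $E$ meets the ranges of $r\ge1$ of the $\xi_i$, then
$$[E\xi]_k\lesssim\psi(r)/m_k.\tag{11}$$
Let $(g_i)$ be special, put $l_i=\sigma(k,g_1,\dots,g_{i-1})$, and let $b=(p_j)\in\mathfrak B$. At most $2n$ of the numbers $g_{i'}(bE\xi_i)$ are nonzero. Those with $l_{i'}\ne k_i$ have modulus at most $16/m_{k+1}\le16/n$. If $l_{i'}=k_i$, the modulus is at most 1, and injectivity of $\sigma$ gives $i'=i$ and $g_e=f_e$ for all $e<i$. Therefore, for some $i_0$,
$$\sum_ig_i(bE\xi)=\sum_{i<i_0}(-1)^if_i(bE\xi_i)+O(1).$$

Let $F_i$ be the vertical range of $\xi_i$, and put $j_i=\max F_{i-1}$ for $i\ge2$. Discard the terms that miss $E$ or the domain of $b$, which vanish, and boundedly many terms at the ends of these two intervals. What remains is an interval $G$ of at most $r$ indices $i\ge2$. For $i\in G$ we have $E\xi_i=\xi_i$, and the domain of $b$ contains $j_i$ and $F_i$. Put
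$$\mu_i=p_{j_i}(0),\qquad o_i=\max_{j\in F_i}\|p_j-p_{j_i}\|_{A_j}.$$
Since $k_i\ge n2^{s(j_i)}$, Lemma 5 applied to $[\,\cdot\,]_{k_i}$ gives
$$f_i(b\xi_i)=\mu_i+O(o_i+1/n).$$
Also $|\mu_i|\le1$, and $|\mu_{i+1}-\mu_i|\le o_i$ because $j_{i+1}\in F_i$. Pairing consecutive terms bounds the alternating sum over $G$ by $O(1+\sum_{i\in G}o_i)$. For indices of one parity, the pairs of levels that attain the $o_i$ form a chain. Hence $\sum_{i\in G}o_i\lesssim\psi(r)$, which proves (11).

Now $\psi(r)\le\sqrt n+2r/(1+\log n)$ for all $r\ge 1$, and $P_k=n^{1/4}$. So (11) and the counting fact give
$$m_k\Pi_k(\xi)\lesssim P_k\sqrt n+\frac{n+P_k}{1+\log n}\lesssim\psi(n).$$
The $k_i$ are distinct and exceed $k$, so $\sum_i[\xi_i]_l\le17$ for $l>k$. Lemma 7 finishes the proof, since $n/m_k^3\lesssim\psi(n)/m_k$ by (7). ∎

## 6. The space $X$

For $x\in\mathcal H$ the series $\sum_h\|x\|_{[h]}$ converges, so $Jx=(x,x,\dots)$ belongs to $\mathfrak X$. Let $X$ be the completion of $\mathcal H$ under
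$$\|x\|_X=\max\{\|x\|_Y,\|Jx\|\}.$$
The following properties are immediate.

- $\|Jx\|\le\|x\|_X\lesssim\|Jx\|$, because $\|x\|_Y\lesssim\|x\|_{[1]}$.
- $\|Jw\|\le1$ for $w\in W$. So $W$ is bounded in $X$, and $X$ induces the given norm on each $H_j$.
- A multiplier $b$ has norm at most $\sup(b)+\operatorname{var}(b)$ on $X$. In particular, $(H_j)$ is a bimonotone FDD.

Block sequences in $X$ are taken with respect to this FDD.

If $x\in\mathcal H$ and $\|x\|_X\le1$, then for each $h$ we can write
$$x=2^{h+1}w+y,\qquad w\in W,\quad\|y\|_Y\le2^{1-12h},\tag{12}$$
with $w$ and $y$ supported in $\operatorname{ran}x$. For $n=2^{12h}$ and successive $x_1,\dots,x_n\in B_X$, Lemma 6(b) therefore gives
$$\Big\|\sum_{i\le n}x_i\Big\|_Y\lesssim n^{7/12}.\tag{13}$$

**Lemma 11.** *The norms $\|\cdot\|_X$ and $\|\cdot\|_Y$ are not equivalent on the span of any infinite block sequence.*

*Proof.* Suppose $\|\cdot\|_X\le K\|\cdot\|_Y$ on such a span $Z$.

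*Step 1: reduction to $\|\cdot\|_S$.* Let $(z_i)$ be an $X$-normalized block sequence in $Z$. Let $n=2^{12h}$ and $z=\sum_{i\le n}z_i$. By (13), $\|z\|_X\lesssim Kn^{7/12}$. Apply (12) to $z/\|z\|_X$, and apply Lemma 6(a) to the ranges of the $z_i$. This gives
$$\sum_{i\le n}\hat\rho(z_i)\lesssim Kn^{7/12}\big(n^{1/12}n^{1/4}+1\big)\lesssim Kn^{11/12}.$$
The same holds for every subsequence, so $\hat\rho(z_i)\to0$. Since $(z_i)$ was arbitrary, $\hat\rho\le\|\cdot\|_X/(2K)$ on some tail of $Z$. On that tail, $\|\cdot\|_X\le K\|\cdot\|_S$.

*Step 2: a functional that is small on $W$.* Take an $S$-normalized block sequence $(z_i)$ in that tail, and fix $0<\varepsilon<1$. Write $z_{i,j}$ for the part of $z_i$ in $H_j$, and $z_{i,j,c}$ for its component $c$. Define a probability measure $\omega_i$ on $(0,\infty)$ by placing the mass $\|z_{i,j}\|^3\|z_{i,j,c}\|$ at the point $a(c)/\|z_{i,j}\|$, for each $(j,c)$ with $z_{i,j}\ne0$.

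Choose two integers $n\ge\varepsilon^{-4/3}$ whose windows $[\varepsilon n^{-1/4},\varepsilon^{-1}n^{-1/4}]$ are disjoint. For one of these $n$, infinitely many $\omega_i$ give the window mass at most $\frac12$. Let $z$ be $n^{-1/4}$ times the sum of $n$ of the corresponding $z_i$. Then $\|z\|_S=1$. Write $\gamma_j$ for the norm of the part of $z$ in $H_j$.

Define a functional $f$ on each component $(j,c)$ as follows. It is zero if $\gamma_j=0$ or $a(c)/\gamma_j\in[\varepsilon,\varepsilon^{-1}]$. Otherwise it is $\gamma_j^3$ times a norming functional of that component of $z$. Then
$$|f(\cdot)|\le\|\cdot\|_S,\qquad f(z)\ge\tfrac12.$$
On vectors of type 1, $|f|\le n^{-3/4}\le\varepsilon$. A vector $w$ of type 2 or 3 uses at most one component $c_j$ at each level, with $\|w_j\|\le a(c_j)$ and $\sum a(c_j)^4\le2$. On a component where $f\neq0$, either $a(c_j)<\varepsilon\gamma_j$ or $\gamma_j<\varepsilon a(c_j)$. Hence
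$$|f(w)|\le\varepsilon\sum_j\gamma_j^4+\varepsilon^3\sum_ja(c_j)^4\le3\varepsilon.$$
Since $\|z\|_X\le K$, (12) gives $\frac12\le K(3\varepsilon\,2^{h+1}+2^{1-12h})$ for every $h$. Choosing first $h$ large and then $\varepsilon$ small gives a contradiction. ∎

We shall use the following gliding hump principle.

**(GH)** *Let $(x_i)$ be a seminormalized block sequence in $X$ with $\|x_i\|_Y\to0$, and let $\varepsilon>0$. After passing to a subsequence, there are successive finite horizontal intervals $E_i$ with $\sum_i\|Jx_i-E_iJx_i\|<\varepsilon$.*

Indeed, $\|x_i\|_{[h]}\to0$ for each $h$, and $\sum_h\|x_i\|_{[h]}<\infty$ for each $i$. For small $\varepsilon$, the subsequence is equivalent, with absolute constants, to the double block sequence $(E_iJx_i)$.

**Proposition 12.** *The space $X$ is reflexive and HI. No seminormalized block sequence $(y_i)$ in $X$ satisfies an estimate $\|\sum\beta_iy_i\|_X\le K\|\beta\|_4$ for all finitely supported $\beta$.*

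*Proof.* **HI.** Let $Z_0,Z_1$ be block subspaces and let $k$ be odd. Lemma 11, (GH) and Proposition 10 give nonzero successive vectors $x_i\in Z_{i\bmod2}$ with
$$\Big\|\sum_{i\le n_k}(-1)^ix_i\Big\|_X\lesssim\frac1{1+\log n_k}\Big\|\sum_{i\le n_k}x_i\Big\|_X.\tag{14}$$
Letting $k\to\infty$ shows that the unit spheres of $Z_0$ and $Z_1$ are at distance zero. The usual perturbation argument extends this to all infinite-dimensional subspaces.

**The FDD is shrinking.** Otherwise there are a bounded block sequence $(x_i)$ and $f\in X^*$ with $\operatorname{Re}f(x_i)\ge1$. By (13), we may pass to successive averages and assume $\|x_i\|_Y\to0$. By (GH) and Lemma 9(a), some convex combinations have arbitrarily small $X$-norm. This is impossible.

**The FDD is boundedly complete.** Otherwise some seminormalized block sequence $(x_i)$ has bounded partial sums. By (5), $\|x_i\|_Y\to0$. By (GH) there are indices $i_r$, successive intervals $E_r$, and $\delta>0$ with $\|E_rJx_{i_r}\|\ge\delta$. Fix an even $k$, and let $x$ be a partial sum that includes $x_{i_1},\dots,x_{i_{n_k}}$. Vertical interval projections are contractive, so $\|E_rJx\|\ge\delta$ for $r\le n_k$. By (10), $\|x\|_X\ge\delta n_k/m_k^2$, which is unbounded in $k$.

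By James's criterion for FDDs, $X$ is reflexive.

**No upper $\ell_4$-estimate.** Suppose $(y_i)$ has one. If $\|y_i\|_Y\not\to0$, then by (5) a subsequence spans $\ell_4$, contrary to the HI property. If $\|y_i\|_Y\to0$, then (GH) and (10) give, for each even $k$, a sum of $n_k$ terms with norm at least $\delta n_k/m_k^2\ge\delta n_k^{5/6}$. Here $\delta>0$ is independent of $k$, so this contradicts the upper estimate. ∎

## 7. The basis, and the proof of Theorem B

Define $N:\mathcal H\to\mathcal H$ as follows. In case B put $N=0$. In case A put
$$Nx=\frac14\sum_{c=(y,a)\text{ a probe of level }j}(\Phi_cx)\,y\ \in H_{j-1}\qquad(x\in H_j).$$
Here $A_j$ acts on $H_{j-1}$ through the quotient map $A_j\to A_{j-1}$. By Lemma 2(b), $\|N|_{H_j}\|\le\frac12$. The map $N$ commutes with the action of $\mathcal P$. The map $I-N$ is bijective on $\mathcal H$, and its inverse has norm at most 2 for the norm $\max_j\|x_j\|$.

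Let $(g_n)$ be the concatenation of the bases of the $H_j$, and define
$$e_n=(I-N)g_n.$$
Let $Q$ be a partial sum projection of $(g_n)$ that ends in level $j$. The corresponding projection for $(e_n)$ is
$$(I-N)Q(I-N)^{-1}=Q+(QN-NQ)(I-N)^{-1}.$$
The commutator vanishes on all levels other than $j$ and $j+1$. So these projections are uniformly bounded on $X$. Thus $(e_n)$ is a Schauder basis of $X$. It is the basis in Theorems A and B, and "diagonal" on $X$ now refers to it.

Each $p\in\mathcal P$ acts on $X$ as a constant multiplier. On the levels $\ge j$ its norm is at most $\|p\|_j$. On the other hand, choosing one vector $u_{c,\Gamma}$ at each level gives a normalized weakly null sequence with $\|pu_{c,\Gamma}\|=\|p\|_{A_j}$. By Lemma 2(a),
$$\|p\|_e=\|p\|_R.$$
So we obtain an isometric unital homomorphism $\Theta:R^\sharp\to\mathcal L(X)/\mathcal K(X)$.

Let $p^\circ$ act on each $H_j$ as in Section 3. Then
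$$(I-N)p^\circ(I-N)^{-1}=p+(I-N)(p^\circ-p)(I-N)^{-1}$$
is diagonal. The last term is bounded and compact, since $\|(p^\circ-p)|_{H_j}\|\le2^{-j}\|p\|_1$, where $\|p\|_1$ is the first norm of Section 2. By Lemma 1,
$$\Theta(R^\sharp)\subset\mathrm{Cal}_d(X),\qquad\Theta(R)\subset\mathrm S_d(X).\tag{15}$$

**Proof of Theorem B.** We work in case B. By Proposition 12 and (15), only part 2 remains.

First let $Z$ be a block subspace. For each odd $k$ choose vectors $x_1^k<\dots<x_{n_k}^k$ in $Z$ satisfying (14), with the families successive as $k$ increases. Put
$$\delta_k=\frac1{1+\log n_k},\qquad y_k=\sum_i(-1)^ix_i^k,\qquad b_k=\delta_k\sum_i(-1)^i\operatorname{ran}(x_i^k).$$
Thus $b_k$ is a combination of interval projections, and (14) says that $\|b_ky_k\|\gtrsim\|y_k\|$.

Index $\ell_\infty$ by the odd integers, and let $D_\theta=\sum_k\theta_kb_k$. This is a multiplier with scalar entries and domain $\mathbb N$. On a chain of $r$ pairs, $b_k$ has at most $\min(r,2n_k)$ nonzero increments, each of modulus at most $2\delta_k$. Since $n_{k+1}\ge n_k^{12}$,
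$$\sum_k\delta_k\min(r,2n_k)\le2\sum_{n_k\le r}\psi(n_k)+r\sum_{n_k>r}\delta_k\lesssim\psi(r).$$
Hence $\operatorname{var}(D_\theta)\lesssim\|\theta\|_\infty$, and so $\|D_\theta\|\lesssim\|\theta\|_\infty$.

The operator $D_\theta$ is diagonal because $N=0$. Its eigenvalues tend to zero, so it is strictly singular by Lemma 1. Moreover $\|D_\theta y_k\|\gtrsim|\theta_k|\,\|y_k\|$, and $(y_k/\|y_k\|)$ is weakly null. This gives both the lower bound and the non-compactness.

For general $Z$, apply this to a block subspace whose unit vectors all lie within a small absolute constant of $Z$, and whose far-out unit vectors have distance to $Z$ tending to zero. Replacing each $y_k/\|y_k\|$ by a nearby vector of $Z$ preserves both conclusions. ∎

## 8. Proof of Theorem A

We work in case A. Let $D$ be diagonal with $\|D\|\le1$. By (15) and Lemma 1, it suffices to show that the class of $D$ lies in $\Theta(R^\sharp)$.

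On $\mathcal H$ we have $D(I-N)=(I-N)\Lambda$, where $\Lambda$ is diagonal for $(g_n)$. Since $N$ lowers levels, $\Lambda|_{H_j}$ is the compression of $D$ to $H_j$. It is therefore a contraction.

Lemma 4 gives a run $\Gamma_j$ and an element of $A_j$. Represent this element by a polynomial $q_j=\tau_jq_j$, so that $\|q_j\|_j\le4$. For $c\in\mathcal C_j$ write $u_c=u_{c,\Gamma_j}$. Since $N$ commutes with $q_j$,
$$(D-q_j)u_c=(D-q_j)Nu_c+(I-N)(\Lambda u_c-q_ju_c)=(D-q_j)Nu_c+O(2^{-j}).\tag{16}$$

### Step 1. The multiplier $b=(q_j)_{j\ge1}$ has finite variation

For a pattern $\mathfrak p$, the vector $w=\sum_ia_i(u_{c_i}-u_{c_i'})$ belongs to $W$. So $\rho_{\mathfrak p}(Dw)\le\|Dw\|_X\lesssim1$. For nodes $c$ we have $Nu_c=0$. Thus (16) gives
$$\sum_ia_i^3\,\|q_{j_i}-q_{j_i'}\|_{A_{j_i'}}\lesssim1.\tag{17}$$

This remains true for any chain and any numbers $a_i\ge0$ with $\sum a_i^4\le1$. Indeed, the terms with $a_i<2^{-j_i}$ contribute $O(1)$. The other $a_i$ can be rounded down into $\mathbb D_{j_i}$, losing at most a factor 2 in each. The sequences $(a_i^3)$ fill the positive part of the unit ball of $\ell_{4/3}$. By duality, $\operatorname{var}(b)\lesssim1$. In particular, $b$ is bounded on $X$.

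### Step 2. The class of $b$ lies in $\Theta(R^\sharp)$

Let $v_j$ be the variation of $b$ restricted to $[j,\infty)$. Then $v_j\to0$, since otherwise concatenating chains would give infinite variation.

Apply (4) to the multiplier $(q_i-q_j)_{i\ge j}$. Its entries have $A_i$-norm at most $v_j$, its variation is $v_j$, and its $\sup$ is at most 8. So its operator norm is at most $3v_j+2^{4-s(j)}$. Hence $\|b-q_j\|_e\to0$, where $q_j$ acts as a constant multiplier. The claim follows because $\Theta(R^\sharp)$ is closed.

Let $b'$ act on $H_j$ by $q_{j+1}$. Then $b'-b$ is the multiplier $(\tau_j(q_{j+1}-q_j))_j$. By Lemma 2(b),
$$\|\tau_j(q_{j+1}-q_j)\|_j\le4\|q_{j+1}-q_j\|_{A_{j+1}}.$$
The right side belongs to $\ell_4$, by Step 1 applied to even and odd $j$ separately. So both the $\sup$ and the variation of the tails of $b'-b$ tend to zero. Therefore $b'-b$ is compact.

### Step 3. The operator $\Delta=D-b'$ satisfies $\|\Delta x\|_X\lesssim\|x\|_S$

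Let $x\in\mathcal H$ with $\|x\|_S\le\frac14$. The operator $\Delta$ has norm $O(1)$ on $X$, so the levels with $\|x_j\|<2^{-j}$ contribute $O(1)$. Discard them.

For each remaining $j$ choose $a_j\in\mathbb D_{j+1}$ with $2\|x_j\|\le a_j\le4\|x_j\|$. Then $\sum a_j^4\le1$ and $x_j/a_j\in\operatorname{conv}\Omega_j$. By convexity it suffices to bound $\Delta x$ when $x=\sum a_jy_j$ with $y_j\in\Omega_j$.

Let $c_j$ be the probe $(y_j,a_j)$ of level $j+1$. The vector $w=\sum a_ju_{c_j}$ is of type 2, and $Nu_{c_j}=y_j/4$. By (16),
$$(D-b)w=\tfrac14\Delta x+O(1).$$
The left side has norm $O(1)$ because $w\in W$. This proves the estimate.

### Step 4. The operator $\Delta$ is compact

Otherwise there is a normalized block sequence $(x_i)$ in $X$ with $\inf\|\Delta x_i\|_X>0$. By Step 3,
$$\Big\|\sum\beta_i\Delta x_i\Big\|_X\lesssim\Big\|\sum\beta_ix_i\Big\|_S\le\|\beta\|_4.$$
The sequence $(\Delta x_i)$ is weakly null, so a subsequence is equivalent to a seminormalized block sequence. This contradicts Proposition 12.

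Thus $D-b=\Delta+(b'-b)$ is compact, and the class of $D$ lies in $\Theta(R^\sharp)$. Hence $\mathrm{Cal}_d(X)=\Theta(R^\sharp)$. By Lemma 1, $\mathrm S_d(X)=\Theta(R)$. ∎

## References

- [AD] S. A. Argyros, I. Deliyanni, *Examples of asymptotic $\ell_1$ Banach spaces*, Trans. Amer. Math. Soc. 349 (1997).
- [ADT1] S. A. Argyros, I. Deliyanni, A. G. Tolias, *Strictly singular non-compact diagonal operators on HI spaces*, arXiv:0807.2388.
- [ADT2] S. A. Argyros, I. Deliyanni, A. G. Tolias, *Hereditarily indecomposable Banach algebras of diagonal operators*, Israel J. Math. 181 (2011); arXiv:0902.1646.
- [AF] S. A. Argyros, V. Felouzis, *Interpolating hereditarily indecomposable Banach spaces*, J. Amer. Math. Soc. 13 (2000).
- [AH] S. A. Argyros, R. G. Haydon, *A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem*, Acta Math. 206 (2011).
- [AM] S. A. Argyros, P. Motakis, *A hereditarily indecomposable Banach space with rich spreading model structure*, arXiv:1206.1279.
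- [DFJP] W. J. Davis, T. Figiel, W. B. Johnson, A. Pełczyński, *Factoring weakly compact operators*, J. Funct. Anal. 17 (1974).
- [GM1] W. T. Gowers, B. Maurey, *The unconditional basic sequence problem*, J. Amer. Math. Soc. 6 (1993).
- [GM2] W. T. Gowers, B. Maurey, *Banach spaces with small spaces of operators*, Math. Ann. 307 (1997).
- [LS] R. Liu, J. Shen, *Inverse-limit detection envelopes as Calkin algebras*, arXiv:2609.32330; see also arXiv:2609.32334.
- [P] A. Pełczyński, *Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis*, Studia Math. 40 (1971).
- [T] M. Tarbard, *Hereditarily indecomposable, separable $\mathcal L_\infty$ spaces with $\ell_1$ dual having few operators, but not very few operators*, arXiv:1011.4776.
- [W] H. M. Wark, *Spaces of diagonal operators*, Math. Z. 237 (2001), 395–420.
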